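\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{a4}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of uniqueness for biharmonic operators]{A short proof of uniqueness for perturbed biharmonic operators in transversally anisotropic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
L.~Yan proved that the Cauchy data of $\Delta_g^2+X+q$ determine the continuous coefficients $X$ and $q$ on a conformally transversally anisotropic manifold whose transversal geodesic $X$-ray transform is injective. We give a short, self-contained proof of this theorem. The only complex geometric optics solutions we construct are harmonic functions, and the gauge ambiguity in $X$ is removed by Green's formula.
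\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $(M,g)$ is a compact oriented smooth Riemannian manifold with smooth boundary, $n=\dim M\ge 3$, and $\nu$ is the outer unit normal. We write $H^k(M)$ for the Sobolev spaces on the interior of $M$, and we extend $\langle\cdot,\cdot\rangle_g$ bilinearly to complex vectors. Given a continuous complex vector field $X$ and $q\in C(M,\C)$, consider
\[
L_{X,q}=\Delta_g^2+X+q
\]
and its set of Cauchy data
\[
\mathcal{C}_{X,q}=\big\{(u,\Delta_g u,\p_\nu u,\p_\nu\Delta_g u)|_{\p M}:\ u\in H^3(M),\ L_{X,q}u=0\big\}.
\]
The last trace is the element of $H^{-1/2}(\p M)$ given by
\begin{equation}
\label{eq_trace}
\langle \p_\nu\Delta_g u,\varphi|_{\p M}\rangle=\int_M\big(\langle\nabla_g\Delta_g u,\nabla_g\varphi\rangle_g-(Xu+qu)\varphi\big)\,dV_g,\quad \varphi\in H^1(M).
\end{equation}
The inverse problem asks whether $\mathcal{C}_{X,q}$ determines $X$ and $q$.

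For Euclidean domains, Krupchyk, Lassas and Uhlmann \cite{KLU12}, \cite{KLU14} showed that it does; see \cite{BG} for rough coefficients. On manifolds, the problem has been studied in the following class, which comes from the works \cite{DKSU}, \cite{DKLS} on the Calder\'on problem.

\begin{defn}
We call $(M,g)$ conformally transversally anisotropic (CTA) if there are a compact smooth $(n-1)$-dimensional Riemannian manifold $(M_0,g_0)$ with smooth boundary, the transversal manifold, and a positive $c\in C^\infty(M)$ such that $M\subset\R\times M_0^{\inte}$ and $g=c\,(dx_1^2+g_0)$.
\end{defn}

A unit speed geodesic $\gamma:[0,\ell]\to M_0$ is \emph{non-tangential} if it meets $\p M_0$ exactly at the times $0$ and $\ell$, and does so transversally. The geodesic $X$-ray transform of a continuous function $f$ and a continuous $1$-form $\beta$ on $M_0$, both complex valued, is
\[
I(f,\beta)(\gamma)=\int_0^\ell\big(f(\gamma(t))+\beta(\dot\gamma(t))\big)\,dt.
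\]

\textbf{Assumption 1.} \textit{Whenever $I(f,\beta)$ vanishes on all non-tangential geodesics, we have $f=0$ and $\beta=dp$, where $p\in C^1(M_0,\C)$ and $p|_{\p M_0}=0$.}

\medskip

Assylbekov and Yang \cite{AY} proved uniqueness when $M_0$ is simple. Our purpose is to give a simpler proof of the general result, which is due to Yan \cite{Yan}.

\begin{thm}
\label{thm_main}
Suppose that $(M,g)$ is CTA, $n\ge 3$, and that $(M_0,g_0)$ satisfies Assumption 1. For $j=1,2$, let $X^{(j)}$ be a continuous complex vector field on $M$ and let $q^{(j)}\in C(M,\C)$. Then $\mathcal{C}_{X^{(1)},q^{(1)}}=\mathcal{C}_{X^{(2)},q^{(2)}}$ implies $X^{(1)}=X^{(2)}$. If in addition $q^{(1)}=q^{(2)}$ on $\p M$, then $q^{(1)}=q^{(2)}$ in all of $M$.
\end{thm}

\begin{rem}
No result from the literature on inverse problems is used below without proof. The background needed is elliptic regularity, the Dirichlet problem for the Laplacian, eigenfunction expansions on a closed manifold, and the theorems of Rellich and Weierstrass.
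\end{rem}

\begin{rem}
Uniqueness in the smooth anisotropic Calder\'on problem has recently been announced in \cite{OAI}. That statement concerns the recovery of a smooth metric from a second order equation, and it plays no role here.
\end{rem}

As in \cite{KLU14} and \cite{Yan}, we show first that $X=X^{(1)}-X^{(2)}$ is a gradient $\nabla_g\psi$, then that $\psi=0$, and finally that the potentials agree. To do this, \cite{Yan} builds Gaussian beams for the conjugated fourth order operator, carrying the conformal factor through a second order transport equation. A second family of amplitudes, obtained by solving and gluing $\bar\p$ equations, is needed to detect $\psi$. The beams are corrected to solutions of the equation and of its adjoint, which contains the distribution $\div \overline{X^{(2)}}$, by Carleman estimates in Sobolev spaces of negative order. Two observations make these constructions unnecessary.

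The first is that equality of the Cauchy data gives an estimate for $\int_M(Xu)w\,dV_g$ which holds for \emph{all} biharmonic $u$ and $w$, and involves only their weighted norms. Its proof takes place in $L^2$ and makes no use of the adjoint equation. Inserting harmonic functions $u,w$ of size $e^{\mp\tau x_1}$, we find $X=\nabla_g\psi$ with $\psi$ compactly supported in a cylinder containing $M$.

The second is that the same harmonic functions detect $\psi$. If $\Delta_g\tilde u=\tau u$, then $\tilde u$ is biharmonic and Green's formula gives
\[
\tau\int\psi\,uw\,dV_g=\int(\tilde u\,Xw-w\,X\tilde u)\,dV_g.
\]
One can choose $\tilde u$ of the same size as $u$, and then the estimate shows that the right hand side is bounded. Hence $\int\psi\,uw\,dV_g\to0$, which forces $\psi=0$. The function $\tilde u$ does the work of the second family of amplitudes, but we never need its asymptotic form.

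The identity behind the estimate also yields $X|_{\p M}=0$, by compactness. This replaces the argument in \cite[Appendix A]{Yan}, which rests on Hardy's inequality and on the estimates of \cite{BS}, \cite{KU} for oscillating solutions.

\begin{rem}
The other ingredients are known, and we include short proofs of them. The passage from transversal Gaussian beams to the $X$-ray transform is due to \cite{DKLS}. The inverse of the Laplacian in Section \ref{sec_CGO} combines H\"ahner's shifted Fourier series \cite{Hahner} with the transversal eigenfunction expansion of \cite{KSU}; compare also \cite{KU_periodic}. Squaring such an inverse to treat $\Delta_g^2+q$ appears in \cite{Yan2}. The moment argument in Proposition \ref{prop_moments} is a version of those in \cite{DKLS}, \cite{Cekic}, \cite{KU}, \cite{Yan}. Boundary determination by functions with a pole just outside $M$ goes back to \cite{Alessandrini}.
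\end{rem}

Section \ref{sec_beams} treats the lowest order Gaussian beam on $M_0$, and Section \ref{sec_CGO} turns it into harmonic functions. Theorem \ref{thm_main} is proved in Section \ref{sec_proof}, with the boundary determination deferred to Appendix \ref{sec_boundary}.

\section{Gaussian beam quasimodes on the transversal manifold}
\label{sec_beams}

Fix a closed Riemannian manifold $(N,g_0)$ of dimension $n-1$ containing $(M_0,g_0)$. We need only a crude form of the quasimodes of \cite{DKLS}, for which the classical leading term \cite{BB}, \cite{Ralston} suffices.

\begin{prop}
\label{prop_beams}
Let $\gamma:[0,\ell]\to M_0$ be non-tangential, fix $\lambda\in\R$, and put $s=\tau+i\lambda$. There are $v=v_\tau\in C^\infty(M_0)$ such that, as $\tau\to+\infty$,
\begin{equation}
\label{eq_v_bounds}
\|v\|_{L^2}+\tau^{-1}\|dv\|_{L^2}=\cO(1),\qquad \|(\Delta_{g_0}+s^2)v\|_{L^2}=\cO(\tau^{1/2}),
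\end{equation}
and, for every continuous function $f$ and continuous vector field $Z$ on $M_0$,
\begin{equation}
\label{eq_v_limit}
\int_{M_0}(fv+\tau^{-1}Zv)\,\overline v\,dV_{g_0}\to\int_0^\ell\big(f(\gamma(t))+i\langle Z,\dot\gamma(t)\rangle_{g_0}\big)e^{-2\lambda t}\,dt.
\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1. Fermi coordinates.}
Extend $\gamma$ in $N$ to $J=[-\varepsilon,\ell+\varepsilon]$, with $\varepsilon>0$ so small that $\gamma(t)\notin M_0$ for $t\in J\setminus[0,\ell]$. Let $m=n-2$, let $\dot\gamma,e_1,\dots,e_m$ be a parallel orthonormal frame along $\gamma$, and set
\[
\Phi(t,y)=\exp_{\gamma(t)}\big(y_1e_1(t)+\dots+y_me_m(t)\big).
\]
By the inverse function theorem and compactness, there is $\delta>0$ such that $\Phi$ is a local diffeomorphism on $J\times\{|y|\le\delta\}$, and distinct points of this tube with the same image have $t$-coordinates at least $\delta$ apart. In particular, the number of preimages of a point is bounded.

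Pull $g_0$ back to the tube. On $y=0$ it is Euclidean and its Christoffel symbols vanish, because the frame is parallel and the curves $r\mapsto(t,ry)$ are geodesics. Thus $g_0^{jk}=\delta^{jk}+\cO(|y|^2)$, and Taylor expansion of $g_0^{tt}$ gives a smooth real symmetric matrix $K(t)$ with
\begin{equation}
\label{eq_Fermi}
\Delta_{g_0}=\big(1+Ky\cdot y+\cO(|y|^3)\big)\p_t^2+\Delta_y+\cO(|y|^2)\p_y\p_{t,y}+\cO(|y|)\p_{t,y}.
\end{equation}

\textit{Step 2. The beam in the tube.}
Let the $m\times m$ matrix $A(t)$ solve $\ddot A+KA=0$, $A(0)=\Id$, $\dot A(0)=i\,\Id$. Its Wronskians are constant:
\[
A^\top\dot A-\dot A^\top A=0,\qquad A^*\dot A-\dot A^*A=2i\,\Id.
\]
By the second identity, $A\xi=0$ implies $|\xi|^2=0$, so $A$ is invertible. The two identities then say that $H=\dot AA^{-1}$ is symmetric and $\Im H=(AA^*)^{-1}>0$. Using a continuous branch of the square root, define
\[
U(t,\eta)=\pi^{-m/4}(\det A(t))^{-1/2}e^{\frac i2H(t)\eta\cdot\eta},\qquad \eta\in\R^m.
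\]
Since $\dot H+H^2+K=0$, $\p_t\det A=(\tr H)\det A$, and $\det\Im H=|\det A|^{-2}$, we have
\begin{equation}
\label{eq_U}
2i\p_tU+\Delta_\eta U-(K\eta\cdot\eta)U=0,\qquad \int_{\R^m}|U(t,\eta)|^2\,d\eta=1.
\end{equation}
Take $\chi\in C_0^\infty(\{|y|<1\})$ equal to $1$ near $0$, and let
\[
b(t,y)=\tau^{m/4}e^{ist}\,U(t,\tau^{1/2}y)\,\chi(\tau^{1/4}y).
\]
We claim that for some $a,C>0$ and all large $\tau$,
\begin{equation}
\label{eq_b}
|b|+\tau^{-1/2}|db-i\tau b\,dt|+\tau^{-1/2}|(\Delta_{g_0}+s^2)b|\le C\tau^{m/4}e^{-a\tau|y|^2}.
\end{equation}
Indeed, put $\eta=\tau^{1/2}y$. Derivatives of the cutoff occur only where $|\eta|$ is of size $\tau^{1/4}$, and there the Gaussian absorbs every power of $\tau$. The first two bounds follow at once. For the third, substitute $y=\tau^{-1/2}\eta$ in \eqref{eq_Fermi} and factor out $\tau^{m/4}e^{ist}$. The terms $\pm s^2U$ cancel, the terms of order $\tau$ cancel by \eqref{eq_U}, and the rest is at most $\tau^{1/2}|U|$ times a polynomial in $|\eta|$.

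\textit{Step 3. Passing to $M_0$.}
For large $\tau$, the compact set
\[
\Omega_\tau=\{(t,y):\ t\in J,\ |y|\le\tau^{-1/4},\ \Phi(t,y)\in M_0\}
\]
contains no point with $t\in\p J$. Let $v(x')$ be the sum of the values of $b$ at the preimages of $x'\in M_0$ in $\Omega_\tau$. Locally, $v$ is a sum of boundedly many copies of $b$ transported by isometries. Hence $v\in C^\infty(M_0)$, and \eqref{eq_b} gives \eqref{eq_v_bounds}.

Let $E_\tau$ be the set of $t$ for which some $(t,y)\in\Omega_\tau$ has the same image as another point of $\Omega_\tau$. These compact sets decrease, as $\tau\to\infty$, to the set of self-intersection times of $\gamma|_{[0,\ell]}$, which is finite (cf.\ \cite[Lemma 7.2]{KS}). To see this, let $\gamma(t)=\gamma(t')$ with $0\le t<t'\le\ell$. Equal velocities would make $\gamma$ periodic, so that it could not leave $M_0$, and opposite velocities would give $\dot\gamma(\frac{t+t'}2)=0$. So the velocities are linearly independent, and such pairs $(t,t')$ are isolated. They also form a compact set, since $t'-t\ge\delta$.

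It follows that the measure $|E_\tau|$ tends to zero. By \eqref{eq_b}, the points with several preimages contribute $\cO(|E_\tau|)$ to the left hand side of \eqref{eq_v_limit}, and their preimages contribute $\cO(|E_\tau|)$ to $\int|b|^2\,dV_{g_0}$. Using the bound for $db$, we see that this left hand side equals
\[
\int_{\Omega_\tau}\big(f+i\,dt(Z)\big)|b|^2\,dV_{g_0}+o(1),
\]
with $f$ and $Z$ pulled back by $\Phi$. The substitution $y=\tau^{-1/2}\eta$, dominated convergence and \eqref{eq_U} now give \eqref{eq_v_limit}.
\end{proof}

\section{Construction of harmonic complex geometric optics solutions}
\label{sec_CGO}

Choose a cylinder $Q=[-T,T]\times M_0$ with $M\subset Q^{\inte}$, and write its points as $(x_1,x')$. Extend $c$ to a smooth positive function on $Q$; this extends $g$. With $\Delta_0=\p_{x_1}^2+\Delta_{g_0}$, $\kappa=c^{(n-2)/4}$, and $W=-\kappa^{-1}\Delta_0\kappa$, we have the usual formulas
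\begin{equation}
\label{eq_conformal}
\Delta_gu=(c\kappa)^{-1}(\Delta_0+W)(\kappa u),\qquad dV_g=c\kappa^2\,dx_1\,dV_{g_0}.
\end{equation}
For real $\tau\ne0$ set
\[
\|u\|_\tau=\|e^{\tau x_1}u\|_{L^2},\qquad \|u\|_{1,\tau}=\|u\|_\tau+|\tau|^{-1}\|du\|_\tau.
\]
The norms are taken over $Q$ or over $M$, whichever is the domain of $u$. Constants $C$ do not depend on $\tau$.

\begin{prop}
\label{prop_Green}
For real $\tau$ with $|\tau|$ large, there is a linear operator $G_\tau:L^2(Q)\to H^1(Q)$ such that
\[
\Delta_gG_\tau f=f\ \text{ in }Q^{\inte},\qquad \|G_\tau f\|_{1,\tau}\le C|\tau|^{-1}\|f\|_\tau,
\]
and $G_\tau\Delta_gz=z$ for all $z\in H^2(Q)$ with compact support in $Q^{\inte}$.
\end{prop}

\begin{proof}
Let $\phi_j$ be an orthonormal basis of $L^2(N)$ with $-\Delta_{g_0}\phi_j=\mu_j^2\phi_j$, $\mu_j\ge0$. The functions $e^{ikx_1}\phi_j(x')$, $k\in\frac\pi T(\Z+\frac12)$, form an orthogonal basis of $L^2([-T,T]\times N)$ for the product metric, and their gradients are orthogonal too. The operator $e^{\tau x_1}\Delta_0e^{-\tau x_1}$ multiplies them by
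\[
\omega_{kj}=(ik-\tau-\mu_j)(ik-\tau+\mu_j).
\]
Both factors have modulus at least $|k|\ge\pi/(2T)$, and one of them has real part of modulus $|\tau|+\mu_j$. Therefore
\[
|\omega_{kj}|\ge\frac{\pi}{2T}\,(\tau^2+k^2+\mu_j^2)^{1/2}.
\]
By Parseval's identity, division of the coefficients by $\omega_{kj}$ is an operator $D$ with $|\tau|\|Df\|_{L^2}+\|dDf\|_{L^2}\le C\|f\|_{L^2}$. For $f\in L^2(Q)$, extended by zero, put $Gf=e^{-\tau x_1}D(e^{\tau x_1}f)|_Q$. This operator has the three stated properties with $\Delta_0$ in place of $\Delta_g$; for the last one, integrate by parts in the coefficients of $e^{\tau x_1}\Delta_0z$.

The operator $WG$ has norm $\cO(|\tau|^{-1})$ with respect to $\|\cdot\|_\tau$. We have $(\Delta_0+W)G=\Id+WG$, and $(\Delta_0+W)z=(\Id+WG)\Delta_0z$ for compactly supported $z$. In view of \eqref{eq_conformal}, we may thus take $G_\tau f=\kappa^{-1}G(\Id+WG)^{-1}(c\kappa f)$.
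\end{proof}

\begin{prop}
\label{prop_CGO}
Let $\gamma:[0,\ell]\to M_0$ be non-tangential and let $\lambda\in\R$. For large $\tau>0$ there are $u_\tau,w_\tau\in H^1(Q)$, harmonic in $(Q^{\inte},g)$, with $\|u_\tau\|_{1,\tau}+\|w_\tau\|_{1,-\tau}=\cO(1)$ and the following property. For every continuous function $F$ and continuous vector field $Y$ on $Q$,
\begin{equation}
\label{eq_limit}
\begin{aligned}
\lim_{\tau\to\infty}&\int_Q(Fu_\tau+\tau^{-1}Yu_\tau)\,w_\tau\,dV_g\\
&=\int_0^\ell\int_{-T}^T\big(cF-\langle Y,\p_{x_1}-i\dot\gamma(t)\rangle_g\big)\,e^{-2i\lambda(x_1-it)}\,dx_1\,dt,
\end{aligned}
\end{equation}
where the integrand is evaluated at $(x_1,\gamma(t))$.
\end{prop}

\begin{proof}
With $s$ and $v$ from Proposition \ref{prop_beams}, let
\[
u^0=\kappa^{-1}e^{-sx_1}v,\qquad w^0=\kappa^{-1}e^{\overline sx_1}\overline v.
\]
By \eqref{eq_v_bounds} and \eqref{eq_conformal}, the norms $\|u^0\|_{1,\tau}$, $\|w^0\|_{1,-\tau}$ are $\cO(1)$, and $\|\Delta_gu^0\|_\tau$, $\|\Delta_gw^0\|_{-\tau}$ are $\cO(\tau^{1/2})$. The functions
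\[
u_\tau=u^0-G_\tau\Delta_gu^0,\qquad w_\tau=w^0-G_{-\tau}\Delta_gw^0
\]
are harmonic, and the corrections are $\cO(\tau^{-1/2})$ in $\|\cdot\|_{1,\tau}$ and $\|\cdot\|_{1,-\tau}$ respectively. Write $Y=Y^1\p_{x_1}+Y'$ with $Y'$ tangent to $M_0$. Up to $\cO(\tau^{-1/2})$, the integral over $Q$ in \eqref{eq_limit} is
\[
\int_{M_0}\int_{-T}^Tc\,e^{-2i\lambda x_1}\big((F-Y^1)v+\tau^{-1}Y'v\big)\overline v\,dx_1\,dV_{g_0}.
\]
Since $v$ is independent of $x_1$, we may integrate in $x_1$ and apply \eqref{eq_v_limit}.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}
\label{sec_proof}

From now on we assume that $\mathcal{C}_{X^{(1)},q^{(1)}}=\mathcal{C}_{X^{(2)},q^{(2)}}$, and we write
\[
P_j=X^{(j)}+q^{(j)},\qquad L_j=\Delta_g^2+P_j,\qquad P=P_1-P_2=X+q.
\]
Let $H^4_0(M)$ be the space of functions on $M$ whose extension by zero lies in $H^4(Q)$. The Cauchy data enter the proof only through the next result.

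\begin{prop}
\label{prop_key}
For real $\tau$ with $|\tau|$ large, there are bounded linear maps $u\mapsto r$ and $u\mapsto z$ from $H^1(M)$ to $H^4(M)$ such that, whenever $u\in C^\infty(M)$ and $\Delta_g^2u=0$,
\begin{equation}
\label{eq_identity}
Pu=\Delta_g^2z+P_2z+Pr,\qquad z\in H^4_0(M).
\end{equation}
If also $w\in C^\infty(M)$ and $\Delta_g^2w=0$, then, with $C$ independent of $\tau$, $u$, $w$,
\begin{equation}
\label{eq_key}
\bigg|\int_M(Xu+qu)w\,dV_g\bigg|\le C\big(\|X\|_{L^\infty}+|\tau|^{-1}\|q\|_{L^\infty}\big)\|u\|_{1,\tau}\|w\|_{-\tau}.
\end{equation}
\end{prop}

\begin{proof}
For $f\in L^2(M)$, extended by zero, put $Sf=(G_\tau^2f)|_M$. Then $\Delta_g^2Sf=f$, $\|Sf\|_{1,\tau}\le C\tau^{-2}\|f\|_\tau$, and $S\Delta_g^2=\Id$ on $H_0^4(M)$. By interior elliptic regularity in $Q$, the map $S:L^2(M)\to H^4(M)$ is bounded for each $\tau$. Since $\|P_ju\|_\tau\le C|\tau|\|u\|_{1,\tau}$, the operator $P_jS$ has norm $\cO(|\tau|^{-1})$ with respect to $\|\cdot\|_\tau$. As at the end of the proof of Proposition \ref{prop_Green}, the operators $R_j=S(\Id+P_jS)^{-1}$ satisfy
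\begin{equation}
\label{eq_R}
L_jR_j=\Id,\qquad R_jL_j=\Id\ \text{ on }H_0^4(M),\qquad \|R_jf\|_{1,\tau}\le C\tau^{-2}\|f\|_\tau.
\end{equation}
We define
\[
r=R_1P_1u,\qquad z=R_2P(u-r).
\]

Let $u\in C^\infty(M)$ be biharmonic. Then $u_1=u-r\in H^4(M)$ solves $L_1u_1=0$, so there is a solution $u_2\in H^3(M)$ of $L_2u_2=0$ with the same Cauchy data. For $\varphi\in C^\infty(Q)$, Green's formula and \eqref{eq_trace} give
\begin{multline*}
\int_M(u_j\Delta_g^2\varphi+\varphi P_ju_j)\,dV_g\\
=\int_{\p M}(u_j\,\p_\nu\Delta_g\varphi-\p_\nu u_j\,\Delta_g\varphi+\Delta_gu_j\,\p_\nu\varphi)\,dS_g-\langle\p_\nu\Delta_gu_j,\varphi|_{\p M}\rangle,
\end{multline*}
and the right hand side does not depend on $j$. Hence, as distributions in $Q^{\inte}$,
\[
\Delta_g^2\big(1_M(u_2-u_1)\big)=1_M(P_1u_1-P_2u_2)\in L^2(Q),
\]
and interior regularity gives $u_2-u_1\in H^4_0(M)$. As $L_2(u_2-u_1)=Pu_1$, it follows from \eqref{eq_R} that $u_2-u_1=R_2Pu_1=z$. Thus $z\in H_0^4(M)$ and $L_2z=Pu-Pr$, which is \eqref{eq_identity}.

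Put $\sigma=\|X\|_{L^\infty}+|\tau|^{-1}\|q\|_{L^\infty}$, so that $\|Pf\|_\tau\le|\tau|\sigma\|f\|_{1,\tau}$. By \eqref{eq_R},
\[
\|r\|_{1,\tau}\le C|\tau|^{-1}\|u\|_{1,\tau},\qquad \|z\|_{1,\tau}\le C|\tau|^{-1}\sigma\|u\|_{1,\tau},
\]
and therefore $\|P_2z+Pr\|_\tau\le C\sigma\|u\|_{1,\tau}$. Now integrate \eqref{eq_identity} against $w$. The term $\Delta_g^2z$ contributes $\int_Mz\,\Delta_g^2w\,dV_g=0$, and \eqref{eq_key} follows.
\end{proof}

Assumption 1 is used in the following form, where $u_\tau,w_\tau$ are the functions of Proposition \ref{prop_CGO}.

\begin{prop}
\label{prop_moments}
Let $Y$ be a continuous vector field and $F$ a continuous function, both compactly supported in $Q^{\inte}$.
\begin{itemize}
\item[(i)] If $\int_Q(Yu_\tau)w_\tau\,dV_g=o(\tau)$ for all $\gamma$ and $\lambda$, then $Y=\nabla_g\psi$ for some $\psi\in C^1(Q)$ with compact support in $Q^{\inte}$.
\item[(ii)] If $\int_QFu_\tau w_\tau\,dV_g=o(1)$ for all $\gamma$ and $\lambda$, then $F=0$.
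\end{itemize}
\end{prop}

\begin{proof}
(i) Write the $1$-form $\langle Y,\cdot\rangle_g$ as $f\,dx_1+\beta$, where $\beta(\p_{x_1})=0$. The moments
\[
f_k=\int_{-T}^Tx_1^kf\,dx_1,\qquad \beta_k=\int_{-T}^Tx_1^k\beta\,dx_1,\qquad k\ge0,
\]
are continuous functions and $1$-forms on $M_0$. The right hand side of \eqref{eq_limit}, with $F=0$, vanishes for all $\lambda$. Differentiating it $k$ times at $\lambda=0$ and expanding $(x_1-it)^k$, we get
\begin{equation}
\label{eq_moments}
\sum_{j=0}^k\binom kj\int_0^\ell(-it)^{k-j}\big(f_j(\gamma)-i\beta_j(\dot\gamma)\big)\,dt=0.
\end{equation}
Set $p_{-1}=0$. We claim that there are $p_k\in C^1(M_0)$, vanishing on $\p M_0$, with
\begin{equation}
\label{eq_induction}
f_k=-kp_{k-1},\qquad \beta_k=dp_k,\qquad k\ge0.
\end{equation}
Suppose this holds for the indices $j<k$. For such $j$, integration by parts gives
\[
-i\binom kj\int_0^\ell(-it)^{k-j}dp_j(\dot\gamma)\,dt=\binom k{j+1}\int_0^\ell(-it)^{k-j-1}(j+1)p_j(\gamma)\,dt.
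\]
When $j+1<k$, this cancels the term with $f_{j+1}$ in \eqref{eq_moments}. What remains is $I(f_k+kp_{k-1},-i\beta_k)(\gamma)=0$, and Assumption 1 gives \eqref{eq_induction} for the index $k$.

Let $\psi(x_1,x')=\int_{-T}^{x_1}f(y_1,x')\,dy_1$. This function is continuous, and it has compact support in $Q^{\inte}$ because $f_0=0$. Its $k$-th moment is $-f_{k+1}/(k+1)=p_k$. Hence, for every smooth vector field $Z$ compactly supported in $M_0^{\inte}$, all moments of the continuous function
\[
x_1\mapsto\int_{M_0}\big(\psi\div_{g_0}Z+\beta(Z)\big)\,dV_{g_0}
\]
vanish. By the Weierstrass theorem the function is zero, that is, $d_{x'}\psi=\beta$ as distributions. So $d\psi=f\,dx_1+\beta$ is continuous, $\psi\in C^1(Q)$, and $\nabla_g\psi=Y$.

(ii) Now \eqref{eq_limit} gives \eqref{eq_moments} with $f=cF$ and $\beta=0$. If $f_j=0$ for $j<k$, it reads $I(f_k,0)(\gamma)=0$, whence $f_k=0$. All moments of $cF$ therefore vanish, and $F=0$.
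\end{proof}

We can now prove the theorem. By Proposition \ref{prop_boundary}, $X$ vanishes on $\p M$, so its extension by zero is continuous on $Q$. Moving the term with $q$ to the right in \eqref{eq_key}, we get
\begin{equation}
\label{eq_key_X}
\bigg|\int_M(Xu)w\,dV_g\bigg|\le C\|u\|_{1,\tau}\|w\|_{-\tau}
\end{equation}
for biharmonic $u,w\in C^\infty(M)$ and large $|\tau|$, with either sign of $\tau$. Functions which are biharmonic in $Q^{\inte}$ are smooth there, so they may be used in \eqref{eq_key} and \eqref{eq_key_X}.

\textit{Step 1. The vector field $X$ is a gradient.}
By \eqref{eq_key_X}, $\int_Q(Xu_\tau)w_\tau\,dV_g=\cO(1)$ for all $\gamma$ and $\lambda$. Proposition \ref{prop_moments}(i) gives $X=\nabla_g\psi$ in $Q$, where $\psi\in C^1(Q)$ has compact support in $Q^{\inte}$.

\textit{Step 2. The function $\psi$ vanishes.}
Let $\tilde u_\tau=\tau G_\tau u_\tau$. Then $\Delta_g\tilde u_\tau=\tau u_\tau$ and $\Delta_g^2\tilde u_\tau=0$ in $Q^{\inte}$, and $\|\tilde u_\tau\|_{1,\tau}=\cO(1)$. Since $w_\tau$ is harmonic,
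\begin{align*}
\tau\int_Q\psi\,u_\tau w_\tau\,dV_g&=\int_Q\psi\div_g(w_\tau\nabla_g\tilde u_\tau-\tilde u_\tau\nabla_gw_\tau)\,dV_g\\
&=\int_M(Xw_\tau)\tilde u_\tau\,dV_g-\int_M(X\tilde u_\tau)w_\tau\,dV_g.
\end{align*}
The last two integrals are $\cO(1)$ by \eqref{eq_key_X}, applied with $-\tau$ and with $\tau$ respectively. Proposition \ref{prop_moments}(ii) gives $\psi=0$, and so $X^{(1)}=X^{(2)}$.

\textit{Step 3. The potentials agree.}
If $q=0$ on $\p M$, its extension by zero is continuous on $Q$. As $X=0$, the estimate \eqref{eq_key} gives $\int_Qq\,u_\tau w_\tau\,dV_g=\cO(\tau^{-1})$. Hence $q=0$ by Proposition \ref{prop_moments}(ii), and Theorem \ref{thm_main} is proved. \qed

\appendix

\section{Boundary determination of the vector field}
\label{sec_boundary}

We keep the notation of Section \ref{sec_proof}. From that section we use only the identity \eqref{eq_identity}, for one fixed large $\tau$.

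\begin{prop}
\label{prop_boundary}
If $\mathcal{C}_{X^{(1)},q^{(1)}}=\mathcal{C}_{X^{(2)},q^{(2)}}$, then $X=0$ at every point of $\p M$.
\end{prop}

\begin{proof}
\textit{Step 1. A compactness property.}
Let $u_\varepsilon\in C^\infty(M)$ be harmonic and tend weakly to $0$ in $H^1(M)$ as $\varepsilon\to0$. We claim that for every smooth complex vector field $Y$,
\begin{equation}
\label{eq_compact}
\int_M(Xu_\varepsilon)(Yu_\varepsilon)\,dV_g\to0.
\end{equation}
The functions $r_\varepsilon,z_\varepsilon$ given by Proposition \ref{prop_key} tend weakly to $0$ in $H^4(M)$. By Rellich's theorem they tend to $0$ in $H^3(M)$, and $u_\varepsilon\to0$ in $L^2(M)$. So \eqref{eq_identity} gives $Xu_\varepsilon-\Delta_g^2z_\varepsilon\to0$ in $L^2(M)$. Since $z_\varepsilon\in H_0^4(M)$ and $u_\varepsilon$ is harmonic,
\[
\int_M(\Delta_g^2z_\varepsilon)\,Yu_\varepsilon\,dV_g=\int_M(\Delta_gz_\varepsilon)\,[\Delta_g,Y]u_\varepsilon\,dV_g.
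\]
The commutator has order two, and $\Delta_gz_\varepsilon$ vanishes on $\p M$. One more integration by parts bounds the last integral by $C\|z_\varepsilon\|_{H^3(M)}\|u_\varepsilon\|_{H^1(M)}$, which tends to $0$. This proves \eqref{eq_compact}.

\textit{Step 2. Harmonic functions concentrating at a boundary point.}
Given $x_0\in\p M$, choose coordinates $y$ centered at $x_0$ in which $M$ is $\{y_n\ge0\}$ and $g_{jk}(0)=\delta_{jk}$. Let $\chi$ be a smooth cutoff supported in the chart and equal to $1$ near $0$. With $e_n=(0,\dots,0,1)$ and $0<\varepsilon<1$, set
\[
v_\varepsilon(y)=\varepsilon^{n/2-1}\chi(y)\,|y+\varepsilon e_n|^{2-n}.
\]
The last factor is harmonic for the Euclidean Laplacian $\Delta_y$. Since $\Delta_g=\Delta_y+\cO(|y|)\p_y^2+\cO(1)\p_y$, and $|y|\le|y+\varepsilon e_n|$ for $y_n\ge0$, we have
\begin{equation}
\label{eq_pole}
|v_\varepsilon|+|dv_\varepsilon|+|\Delta_gv_\varepsilon|\le C\varepsilon^{n/2-1}|y+\varepsilon e_n|^{1-n}.
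\end{equation}
The $L^2$ norm of the right hand side over $\{y_n>0\}$ is independent of $\varepsilon$, and finite because $n\ge3$. The right hand side also tends to $0$ uniformly away from $y=0$. Hence $v_\varepsilon\to0$ weakly in $H^1(M)$ and $\Delta_gv_\varepsilon\to0$ weakly in $L^2(M)$.

Let $u_\varepsilon\in C^\infty(M)$ be the harmonic function equal to $v_\varepsilon$ on $\p M$. The inverse of the Dirichlet Laplacian is compact from $L^2(M)$ to $H^1(M)$, so $\|u_\varepsilon-v_\varepsilon\|_{H^1(M)}\to0$. Thus Step 1 applies to $u_\varepsilon$, and \eqref{eq_compact} remains true with $v_\varepsilon$ in place of $u_\varepsilon$. Choose $Y$ with $Y(x_0)=\overline{X(x_0)}$. Replacing $y$ by $\varepsilon y$, and using \eqref{eq_pole} for dominated convergence, we obtain
\[
0=\lim_{\varepsilon\to0}\int_M(Xv_\varepsilon)(Yv_\varepsilon)\,dV_g=(n-2)^2\int_{y_n>0}\frac{|X(x_0)\cdot(y+e_n)|^2}{|y+e_n|^{2n}}\,dy.
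\]
Therefore $X(x_0)=0$.
\end{proof}

\end{document}
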